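\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\title{Stable and Generic Singularities of Improper Affine Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53A15, 53D12, 58K25}
\keywords{Parabolic affine spheres, Monge-Amp\`ere equation, center-chord transform, Lagrangian and Legendrian singularities, functional moduli.}

\begin{abstract}
The simple stable Lagrangian and Legendrian singularities are known to occur on even dimensional improper affine spheres. We prove that every stable singularity, simple or not, occurs in every dimension $N\ge 2$. For $N$ even it occurs on both a center-chord and a special improper affine sphere with polynomial data. Generic fronts and caustics, stable or not, are realized locally up to homeomorphism. The smooth result is sharp: a generic Lagrangian germ unfolding a given function is equivalent to an improper affine sphere if and only if it is stable. Generic Lagrangian maps are everywhere locally equivalent to improper affine spheres exactly when $N\le 5$.
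\end{abstract}

\maketitle

\section{Introduction}

An improper affine sphere (IAS) is a hypersurface of $\R^{N+1}$ with parallel Blaschke normals. In suitable affine coordinates it is locally the graph of a solution of
\begin{equation}\label{eq:MA}
\det D^2F=c,\qquad c\neq 0 .
\end{equation}
Entire convex solutions are quadratic, so it is natural to admit multivalued ones. These are the Legendrian submanifolds $L$ of the space $J^1(\R^N,\R)$, with coordinates $(q,z,p)$ and contact form $dz-p\,dq$, on which
\begin{equation}\label{eq:MAform}
dp_1\wedge\dots\wedge dp_N=c\;dq_1\wedge\dots\wedge dq_N
\end{equation}
(\cite{Martinez},\cite{IM1}). We call such an $L$ an IAS as well. It carries a Lagrangian map $L\to\R^N$, whose critical values form the caustic, and a Legendrian map $L\to\R^{N+1}$, whose image is the front. A Lagrangian or Legendrian germ is \emph{realizable} if it is equivalent to a germ of the corresponding map of an IAS. Which germs are realizable?

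Ishikawa and Machida classified the singularities of generic IAS for $N=2$ and $N=3$ (\cite{IM1},\cite{IM2}). For $N=2n$ there are two explicit classes of IAS. The \emph{center-chord} ones come from a pair of Lagrangian submanifolds of $\R^{2n}$ (\cite{CLS},\cite{CDR}), and the \emph{special} ones from a holomorphic function of $n$ variables (\cite{BC}). Domitrz and Rios realized the simple (A-D-E) stable Lagrangian singularities as Wigner caustics, hence as center-chord IAS (\cite[Theorem 4.1]{DR}). Craizer, Domitrz and Rios then realized the simple stable Lagrangian and Legendrian singularities in both classes (\cite[Section 5]{CDR}). These are the results closest to ours. Their later paper \cite{CDR2} treats the symmetric singularities that arise from a single Lagrangian submanifold.

The proofs in \cite{DR} and \cite{CDR} give a formula for each entry of the A-D-E list. For $N\ge 7$ there are continuous families of stable germs outside this list, and no classification is available for general $N$. We use no normal forms. Our main result, Theorem \ref{thm:stable}, says that \emph{all} stable Lagrangian and Legendrian germs are realizable, for every $N\ge2$, and in both classes when $N$ is even. The method also covers stable self-intersections of fronts.

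For $N\geq 6$ a generic map need not be stable. We show that its front or caustic is still locally homeomorphic to that of an IAS (Corollary \ref{cor:top}). Under smooth equivalence, however, there are obstructions. A generic Lagrangian germ unfolding a function of Milnor number $\mu$ is realizable if and only if $\mu\le N+1$, which is exactly the stable range (Corollary \ref{cor:iff}). For every $N\ge6$ there is an open set of Lagrangian maps, each with a germ that is not realizable by any IAS. For Legendrian maps we prove the same when $N\ge 66$, and we do not know the least dimension in which it happens.

Section 2 fixes the notation and recalls the facts we need about generating families. Section 3 contains the realization of stable germs, section 4 the topological realization of generic germs, and section 5 the obstructions.

\section{Generating functions and generating families}

Throughout, $N\ge2$ is the dimension of $L$. Germs and equivalences are of class $C^\infty$.

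\subsection{Generating functions of IAS}

Write $q=(x,\xi)\in\R^{N-m}\times\R^m$. A function $S(x,\kappa)$, $\kappa\in\R^m$, generates the Legendrian submanifold $L_S$ parameterized by
$$
\iota_S(x,\kappa):\qquad q=(x,S_\kappa),\qquad z=S-\kappa\cdot S_\kappa,\qquad p=(S_x,-\kappa).
$$
A generating family of $L_S$ is
\begin{equation}\label{eq:G}
G(q,\kappa)=S(x,\kappa)-\kappa\cdot\xi .
\end{equation}
By \eqref{eq:MAform}, $L_S$ is an IAS with constant $c$ if and only if
\begin{equation}\label{eq:S}
\det S_{xx}=(-1)^m c\,\det S_{\kappa\kappa}.
\end{equation}
For $N=2n$ and $m=n$, center-chord and special IAS are generated, respectively, by
\begin{equation}\label{eq:classes}
S=\tfrac12\left(S^+(x+\kappa)-S^-(x-\kappa)\right),\qquad S=\operatorname{Im}H(x+i\kappa),
\end{equation}
where $S^\pm$ are real functions and $H$ is holomorphic (\cite[Section 5.2]{CDR}). They satisfy $S_{xx}=S_{\kappa\kappa}$ and $S_{xx}=-S_{\kappa\kappa}$, respectively.

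\subsection{Equivalence and stability}

A Legendrian equivalence is the contact lift $\hat\Phi$ of a local diffeomorphism $\Phi$ of the $(q,z)$-space. Lagrangian equivalences correspond to the case $\Phi(q,z)=(\phi(q),z+h(q))$.

Let $\E$ be the ring of function-germs at the origin and $\m$ its maximal ideal. A germ with generating family $G(q,\kappa)$ is said to \emph{unfold} $f=G(0,\cdot)\in\m^2$. Let $J_f$ be the Jacobian ideal and $\mu=\dim\E/J_f$ the Milnor number. Put
$$
I_f=J_f\ \ \text{(Lagrangian case)},\qquad I_f=J_f+(f)\ \ \text{(Legendrian case)}.
$$
The following facts are standard (\cite{AGV}, Chapters 6, 8 and 19--21).

\begin{theorem}\label{thm:AGV}
\begin{enumerate}
\item Up to equivalence, a germ of corank $k$ has a generating family with any given number $m\ge k$ of variables $\kappa$. If $m=k$, then $f\in\m^3$.
\item If $I_f$ has finite codimension, then $f$ is finitely determined for right equivalence. In particular it is a polynomial in suitable coordinates.
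\item A germ is stable if and only if its generating family is versal, that is, $1$ and the $G_{q_j}(0,\cdot)$ span $\E/I_f$.
\item Two stable germs of the same dimension that unfold right equivalent functions are equivalent.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:corank}
The corank $k$ of a stable germ satisfies $k(k+1)/2\le N$. This inequality implies $k\le N-1$, and also $k\le n$ if $N=2n$.
\end{lemma}
\begin{proof}
Take $m=k$. Modulo $\m^3$, the ideal $I_f$ is spanned by the $k$ partial derivatives of $f$. Hence
$$
N+1\ge\dim\E/I_f\ge 1+k+\tfrac12k(k+1)-k .
$$
For the last assertion, note that $N(N+1)/2>N$ and $(n+1)(n+2)/2>2n$.
\end{proof}

\section{Realization of stable singularities}

Our main theorem reads as follows.

\begin{theorem}\label{thm:stable}
Consider any stable Lagrangian or Legendrian germ of dimension $N\geq 2$.
\begin{enumerate}
\item If $N$ is even, it is realizable as a center-chord IAS with polynomial $S^\pm$, and as a special IAS with polynomial $H$.
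\item For any $N$ and any $c\ne0$, it is realizable as a real analytic IAS with constant $c$.
\end{enumerate}
\end{theorem}

In the two classes \eqref{eq:classes}, the function $S(0,\cdot)$ is arbitrary, but $S_x(0,\cdot)$ must be a gradient. So we have to span $\E/I_f$ by the constant $1$, a system of coordinates and the components of one gradient.

\subsection{Coordinates and gradients in general position}

We work at a finite set $P\subset\R^m$ rather than at one point. Let $\E_P$ be the ring of germs at $P$ and $\m_P$ the ideal of germs vanishing on $P$. Fix a linear subspace $T\subset\E_P$ containing $\m_P^r$ for some $r\ge2$. By Hermite interpolation, polynomials map onto $\E_P/T$. We say that $m$ germs have \emph{maximal rank modulo $T$} if their classes span a subspace of $\E_P/T$ of dimension $\min(m,\dim\E_P/T)$.

\begin{lemma}\label{lem:coord}
There is a polynomial map $\psi:\R^m\to\R^m$, inducing a diffeomorphism of germs $(\R^m,P')\to(\R^m,P)$, such that $\kappa_1,\dots,\kappa_m$ have maximal rank modulo $\psi^*T$.
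\end{lemma}
\begin{proof}
Consider two conditions on $\varphi\in(\E_P/\m_P^r)^m$. The first is that its components have maximal rank modulo $T$. The second is that $\varphi$ be injective on $P$ and have invertible differential at each point of $P$. Each defines a nonempty Zariski open set, so some $\varphi$ satisfies both. Put $P'=\varphi(P)$ and let $\psi$ be a polynomial map with the same $(r-1)$-jets as $\varphi^{-1}$ at $P'$. Then $\varphi_i\circ\psi\equiv\kappa_i$ modulo $\m_{P'}^r$.
\end{proof}

The next lemma is the key step. Its proof adapts a classical perturbation argument for linear spaces of matrices of bounded rank (\cite{Flanders}; compare the $1$-generic matrices of \cite{Eisenbud}).

\begin{lemma}\label{lem:grad}
There is a polynomial $g$ whose partial derivatives $g_{\kappa_1},\dots,g_{\kappa_m}$ have maximal rank modulo $T$.
\end{lemma}
\begin{proof}
For a polynomial $g$, let $A_g:\R^m\to\E_P/T$ send $v$ to the class of the directional derivative $\partial_vg$. Choose $g$ so that the rank $\rho$ of $A_g$ is as large as possible, and take $v_1,\dots,v_\rho$ with independent images. Suppose that $A_g$ is neither injective nor surjective.

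Pick $v\neq0$ in its kernel and a polynomial $w$ whose class $[w]$ is outside its image. Integrating in the direction $v$, we find a polynomial $g_1$ with $\partial_vg_1=w$. For $t\ne0$, the image of $A_{g+tg_1}$ contains the vectors
$$
A_gv_i+tA_{g_1}v_i\quad(1\le i\le\rho),\qquad t^{-1}A_{g+tg_1}v=[w].
$$
They are independent for small $t$, which contradicts the maximality of $\rho$.
\end{proof}

\subsection{Construction of the IAS}

\begin{proposition}\label{prop:span}
Let $N=2m$ or $N=m+1$, and let $f$ be a polynomial on $\R^m$ with $f=0$ and $df=0$ on $P$. Assume that $\dim\E_P/(T+\R\cdot1)\le N$. After a change of coordinates at $P$ that keeps $f$ polynomial, there is a generating function $S$ of an IAS of dimension $N$ such that $S(0,\cdot)=f$ and
\begin{equation}\label{eq:span}
1,\ \kappa_1,\dots,\kappa_m,\ S_{x_1}(0,\cdot),\dots,S_{x_{N-m}}(0,\cdot)\quad\text{span }\E_P/T .
\end{equation}
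If $N=2m$, the IAS can be chosen center-chord or special, with polynomial data. If $N=m+1$, it can be chosen analytic, with any constant $c\neq0$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:coord} to $T+\R\cdot 1$, and rename $f\circ\psi$, $\psi^*T$ and $P'$ as $f$, $T$ and $P$. Then
$$
T'=T+\operatorname{span}\{1,\kappa_1,\dots,\kappa_m\}
$$
has codimension at most $N-m$.

Let $N=2m$. By Lemma \ref{lem:grad}, there is a polynomial $g$ whose partial derivatives span $\E_P/T'$. Define
\begin{equation}\label{eq:data}
\begin{gathered}
S^+(v)=g(v)+f(v),\qquad S^-(u)=g(-u)-f(-u),\\
H(w)=if(-iw)-g(-iw).
\end{gathered}
\end{equation}
The two generating functions \eqref{eq:classes} become
\begin{gather*}
S=\tfrac12\left(f(\kappa+x)+f(\kappa-x)\right)+\tfrac12\left(g(\kappa+x)-g(\kappa-x)\right),\\
S=\operatorname{Re}f(\kappa+ix)+\operatorname{Im}g(\kappa+ix).
\end{gather*}
In both cases $S(0,\cdot)=f$ and $S_{x_j}(0,\cdot)=g_{\kappa_j}$, so \eqref{eq:span} holds.

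Let $N=m+1$. Now $x$ is a single variable, and some polynomial $g$ spans $\E_P/T'$. The Cauchy--Kovalevskaya theorem gives an analytic solution of
$$
S_{xx}=(-1)^mc\,\det S_{\kappa\kappa},\qquad S(0,\cdot)=f,\qquad S_x(0,\cdot)=g
$$
near $\{0\}\times\R^m$. It satisfies \eqref{eq:S} and \eqref{eq:span}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Take $m=N/2$ for (1) and $m=N-1$ for (2). By Lemma \ref{lem:corank} and Theorem \ref{thm:AGV}, we may assume that the germ unfolds a polynomial $f$ in $m$ variables, and stability gives $\dim\E/(I_f+\R\cdot1)\le N$.

Apply Proposition \ref{prop:span} with $P=\{0\}$ and $T=I_f$. For the family \eqref{eq:G}, the derivatives $G_{q_j}(0,\cdot)$ are the $S_{x_j}(0,\cdot)$ and the $-\kappa_i$. So \eqref{eq:span} says that the germ of $L_S$ is stable. It unfolds a function right equivalent to $f$, and Theorem \ref{thm:AGV}(4) shows that it is equivalent to the given germ.
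\end{proof}

\begin{example}
Let $N=8$ and $a^2\ne4$, and put
\begin{align*}
f&=\kappa_1^4+a\kappa_1^2\kappa_2^2+\kappa_2^4+(\kappa_3-\kappa_1\kappa_2)^2+(\kappa_4-\kappa_1^2\kappa_2^2)^2,\\
g&=\kappa_1^3+\kappa_2^3+\kappa_1^2\kappa_2\kappa_3+\kappa_1\kappa_2^2\kappa_4 .
\end{align*}
Then $f$ has the non-simple type $X_9$. Modulo $J_f$, the coordinates $\kappa_3,\kappa_4$ equal $\kappa_1\kappa_2$, $\kappa_1^2\kappa_2^2$, and the partial derivatives of $g$ equal
$$
3\kappa_1^2+2\kappa_1^2\kappa_2^2,\qquad 3\kappa_2^2,\qquad \kappa_1^2\kappa_2,\qquad\kappa_1\kappa_2^2 .
$$
With $1,\kappa_1,\kappa_2$ these form a basis of $\E/J_f$. Thus \eqref{eq:data} realizes the stable germ $X_9$, with modulus $a$, in both classes.
\end{example}

\begin{remark}
Theorem \ref{thm:stable} also holds for stable self-intersections of fronts. By this we mean Legendrian multigerms over one point whose generating family is versal: $1$ and the $G_{q_j}(0,\cdot)$ span $\bigoplus_i\E/I_{f_i}$, where the branches unfold $f_1,\dots,f_s$. Each branch is then stable, so Lemma \ref{lem:corank} applies to it. Choose a polynomial $f$ on $\R^m$ whose germs at an $s$-point set $P$ are right equivalent to the $f_i$, and apply Proposition \ref{prop:span} with $T=I_f\subset\E_P$. By uniqueness of versal deformations, the resulting IAS realizes all the branches together.
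\end{remark}

\section{Topological realization of generic singularities}

Consider a germ that unfolds a function $f$ with $\mu<\infty$. Its generating family is induced from a miniversal deformation of $f$ by a map-germ
$$
a:\R^N\to\E/(I_f+\R\cdot1)\qquad\text{or}\qquad a:\R^{N+1}\to\E/I_f,
$$
in the Lagrangian and Legendrian case respectively. The differential of $a$ sends $\partial/\partial q_j$ to the class of $G_{q_j}(0,\cdot)$, and $\partial/\partial z$ to the class of $-1$. The caustic or front of the germ is $a^{-1}(\Delta)$, where $\Delta$ is the caustic or the discriminant of the miniversal deformation.

Call the germ \emph{transversal} if $a$ is transversal at $0$ to some Whitney stratification of its target in which $\Delta$ is a union of strata. Stable germs are transversal, since for them $a$ is a submersion.

\begin{theorem}\label{thm:top}
Consider a transversal Lagrangian or Legendrian germ of corank $k$. If $k\le N-1$, a homeomorphism-germ of the ambient space carries its caustic or front onto that of an analytic IAS. If $N=2n$ and $k\le n$, the IAS can be chosen center-chord or special, with polynomial data.
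\end{theorem}
\begin{proof}
Take $m=N-1$ or $m=n$. Adding a nondegenerate quadratic form in new variables changes neither $\Delta$ nor $a$, so we may assume that $f$ is a polynomial in $m$ variables. Let $\Sigma$ be the stratum through $0$, and let $T\subset\E$ be the preimage of $T_0\Sigma$. Then $T\supset I_f$, and transversality means that $1$ and the $G_{q_j}(0,\cdot)$ span $\E/T$. Hence $\dim\E/(T+\R\cdot1)\le N$.

Proposition \ref{prop:span} gives an IAS whose generating family, after we undo the change of the coordinates $\kappa$, is a deformation of $f$. By \eqref{eq:span}, its inducing map $a'$ is transversal to $\Sigma$.

By Thom's first isotopy lemma, the preimage of $\Delta$ under a map transversal to $\Sigma$ is locally, as an embedded set, homeomorphic to the product of the normal slice of $\Delta$ at $0$ with a Euclidean space (\cite{GWPL}, Chapter II; \cite{GM}, Part I, Chapter 1). The maps $a$ and $a'$ have the same source, so the two Euclidean factors have the same dimension. This proves the theorem.
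\end{proof}

It is known that, for a residual set of Lagrangian or Legendrian maps, every germ has $\mu<\infty$ and is transversal, the stratification being the canonical one of Mather and Looijenga. See \cite{Looijenga}, \cite{Wall} and \cite[Chapter IV]{GWPL}, and \cite{Izumiya} for the Legendrian setting. The corank of a generic map satisfies $k(k+1)/2\le N$, because corank $k$ is a condition of codimension $k(k+1)/2$. With the last assertion of Lemma \ref{lem:corank} we obtain:

\begin{corollary}\label{cor:top}
In every dimension $N\ge2$, each germ of a generic caustic or front is homeomorphic to that of an IAS. For $N$ even, the IAS can be chosen center-chord or special.
\end{corollary}

\section{Singularities that are not realizable}

In this section an IAS is any smooth solution of \eqref{eq:MAform}, with any $c\neq0$. We compare the number of Taylor coefficients of an arbitrary germ with the number available in an IAS and an equivalence. This kind of count goes back to Poincar\'e (\cite{Poincare}). Some care is needed because the symbol of \eqref{eq:S} can vanish at the point considered. We use freely the basic facts on the dimension of semialgebraic sets (\cite{BCR}, Chapter 2).

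\subsection{Reduced generating functions}

Call a germ $S(x,\kappa)$, $\kappa\in\R^k$, \emph{reduced} if $S\in\m^2$ and $S_{\kappa\kappa}(0)=0$. Then $L_S$ has corank $k$ and unfolds $f=S(0,\cdot)\in\m^3$.

Conversely, let $L$ be a germ of corank $k$. An affine map $(q,z)\mapsto(Aq+b,z+\ell(q))$ moves its base point to the origin of $J^1(\R^N,\R)$ and makes $d\xi$ vanish on $T_0L$. Then $(x,\kappa)$ are coordinates on $L$, and $L=L_S$ with $S$ reduced and $S_{x\kappa}(0)=0$. Such affine maps are Lagrangian equivalences and take IAS to IAS. No IAS has corank $N$, since at such a point the left side of \eqref{eq:MAform} is nonzero and the right side vanishes.

The order of vanishing $\ord\det S_{\kappa\kappa}$ at $0$ is invariant under both equivalences. Indeed, $dz=p\,dq$ on $L_S$, so $\det S_{\kappa\kappa}$ generates the ideal of maximal minors of the Jacobian matrix of the Legendrian map.

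The obstructions are stated in the next theorem.

\begin{theorem}\label{thm:no}
\begin{enumerate}
\item Let $f\in\m^3$ be a function of $k\le N$ variables with $N+2\le\mu<\infty$. For some $R$, among the $R$-jets of reduced functions $S$ with $S(0,\cdot)=f$, the jets of realizable Lagrangian germs lie in a proper algebraic subset.
\item Let $N\ge66$, and let $k$ be the largest integer with $k(k+1)/2\le N$. For some $R$, among the $R$-jets of reduced functions of corank $k$, the jets of realizable Legendrian germs lie in a proper algebraic subset.
\end{enumerate}
\end{theorem}

We need two lemmas. The first bounds the number of solutions.

\begin{lemma}\label{lem:few}
Let $1\le k<N$ and $R>\delta\geq1$. The $R$-jets of reduced solutions of \eqref{eq:S} with $m=k$, $c\neq0$ arbitrary and $\ord\det S_{\kappa\kappa}\le\delta$ lie in a semialgebraic set of dimension at most
$$
\binom{N+\delta+1}{N}+2\binom{N-1+R}{N-1}.
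$$
\end{lemma}
\begin{proof}
Write $y=(x,\kappa)$ and $E(S)=\det S_{xx}-(-1)^kc\det S_{\kappa\kappa}$. The linearization of $E$ at $S$ is
$$
u\mapsto\operatorname{tr}(\adj S_{xx}\cdot u_{xx})-(-1)^kc\operatorname{tr}(\adj S_{\kappa\kappa}\cdot u_{\kappa\kappa}).
$$
Let $\nu$ be the least order of vanishing of its coefficients. Let $\D=\sum a_{ij}(y)\partial_i\partial_j\ne0$ be the operator formed by their homogeneous parts of degree $\nu$. Since $S_{\kappa\kappa}(0)=0$ and $S_{\kappa\kappa}\adj S_{\kappa\kappa}=\det S_{\kappa\kappa}\cdot\mathrm{Id}$, the hypothesis gives $\nu\le\delta-1$. Hence $\nu$ and $\D$ depend only on $c$ and $j^{\delta+1}S$.

Let $u\in\m^d$, $d\ge\delta+2$, have homogeneous part $u_d$ of degree $d$. The terms of $E(S+u)$ that are nonlinear in $u$ lie in $\m^{2d-4}\subset\m^{\nu+d-1}$. Thus
\begin{equation}\label{eq:lin}
E(S+u)\equiv E(S)+\D u_d\pmod{\m^{\nu+d-1}}.
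\end{equation}
For $d\ge\delta+1$, let $Z_d$ be the semialgebraic set of pairs $(c,S)$, where $c\ne0$ and $S$ is a reduced polynomial of degree at most $d$, with $\nu\le\delta-1$ and $E(S)\in\m^{\nu+d-1}$. By \eqref{eq:lin}:
\begin{itemize}
\item $Z_d$ contains the $d$-jets of the solutions considered, paired with their constants;
\item for $d\geq\delta+2$, truncation maps $Z_d$ to $Z_{d-1}$;
\item two points in a fiber of this map differ by a homogeneous polynomial of degree $d$ in $\ker\D$.
\end{itemize}
So the dimension of a fiber of $Z_R\to Z_{\delta+1}$ is at most that of the space $K$ of polynomials of degree at most $R$ in $\ker\D$. Also $\dim Z_{\delta+1}\le\binom{N+\delta+1}{N}$, the parameter $c$ being offset by the condition $S(0)=0$.

To bound $\dim K$, choose $y_0$ and $\eta$ such that $\sigma(y)=\sum a_{ij}(y)\eta_i\eta_j$ is nonzero at $y_0$, and put $\ell(y)=\eta\cdot(y-y_0)$. If $u=\ell^sv$ with $s\ge2$ and $\ell\nmid v$, then
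$$
\D u\equiv s(s-1)\,\ell^{s-2}\sigma v\not\equiv0\pmod{\ell^{s-1}}.
$$
Hence $K$ injects into the polynomials of degree at most $R$ modulo $\ell^2$, and $\dim K\le2\binom{N-1+R}{N-1}$.
\end{proof}

The second lemma says how much of an equivalence matters. Suppose that $L_S=\hat\Phi(L_{S'})$, with $S$ and $S'$ reduced. Let $\chi$ be the diffeomorphism-germ defined by $\hat\Phi\circ\iota_{S'}=\iota_S\circ\chi$.

\begin{lemma}\label{lem:trunc}
Let $\mathfrak a\subset\m^2$ be an ideal, and let $\Phi_1$ and $S_1'$ be polynomial. Assume that $\chi^*\mathfrak a$ contains $S'-S_1'$ and its first derivatives, as well as the restrictions to $L_{S'}$ of $\Phi-\Phi_1$ and its first derivatives. Then $\hat\Phi_1(L_{S_1'})=L_{S_1}$ with $S_1-S\in\mathfrak a$. The Taylor coefficients of $S_1$ are rational functions of the coefficients of $\Phi_1$ and $S_1'$.
\end{lemma}
\begin{proof}
All congruences are modulo $\chi^*\mathfrak a$. By Hadamard's lemma they are preserved under composition on the left with a smooth map. The lift $\hat\Phi$ is a rational expression in $\Phi$, $d\Phi$ and $p$, so
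$$
\hat\Phi_1\circ\iota_{S_1'}\equiv\hat\Phi_1\circ\iota_{S'}\equiv\hat\Phi\circ\iota_{S'}=\iota_S\circ\chi .
$$
Let $\chi_1$ be the $(x,\kappa)$-component of the left side. Since $\chi_1\equiv\chi$ and $\mathfrak a\subset\m^2$, it is a diffeomorphism-germ. Thus the left side equals $\iota_{S_1}\circ\chi_1$, where $S_1\circ\chi_1$ is the pullback of $z+\kappa\cdot\xi$. We get $S_1\circ\chi\equiv S_1\circ\chi_1\equiv S\circ\chi$. Finally, $S_1$ is obtained from $\Phi_1$ and $S_1'$ by differentiation, arithmetic operations, composition and inversion of power series.
\end{proof}

\subsection{The Lagrangian count}

\begin{proof}[Proof of Theorem \ref{thm:no}(1)]
We may assume $k<N$. The functions $q_1,\dots,q_N$ generate on $L_S$ the ideal
$$
\q=(x,S_\kappa)=(x,f_\kappa),
$$
which depends only on $f$. It has codimension $\mu$, so $\m^\mu\subset\q$. Its $N$ generators form a regular sequence in the ring of formal power series, so $\q^r$ has codimension $\mu\binom{N+r-1}{N}$. Likewise $(x)+\q^r$ has codimension $\mu\binom{k+r-1}{k}$.

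The reduced functions with $S(0,\cdot)=f$ form the affine space $f+\left((x)\cap\m^2\right)$. For $r\ge2$, their classes modulo $\q^r$ therefore form an affine space of dimension
\begin{equation}\label{eq:big}
\mu\binom{N+r-1}{N}-\mu\binom{k+r-1}{k}-(N-k)=\mu\,\frac{r^N}{N!}+O(r^{N-1}).
\end{equation}

Suppose that $L_S=\hat\Phi(L_{S'})$, where $\Phi=(\phi(q),z+h(q))$ and $S'$ is a reduced solution of \eqref{eq:S}. The Hessian determinant of $f$ does not belong to $J_f$ (\cite{AGV}, Section 5.11), and $J_f\supset\m^\mu$. Hence
$$
\ord\det S'_{\kappa\kappa}=\ord\det S_{\kappa\kappa}\le\mu .
$$
Moreover, $\chi^*\q$ is the ideal generated by $q_1,\dots,q_N$ on $L_{S'}$, and it contains $\m^\mu$. Put $R=\mu r$. Then Lemma \ref{lem:trunc} applies with
$$
\mathfrak a=\q^r,\qquad\Phi_1=(j^r\phi,\,z+j^rh),\qquad S_1'=j^RS'.
$$
By Lemma \ref{lem:few}, $S$ is congruent modulo $\q^r$ to an element of a semialgebraic set $Y$ of $R$-jets, depending only on $N,k,\mu,r$, with
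\begin{equation}\label{eq:small}
\begin{split}
\dim Y&\le(N+1)\binom{N+r}{N}+\binom{N+\mu+1}{N}+2\binom{N-1+\mu r}{N-1}\\
&=(N+1)\frac{r^N}{N!}+O(r^{N-1}).
\end{split}
\end{equation}
Since $\mu\ge N+2$, the bound \eqref{eq:small} is less than \eqref{eq:big} for some $r$ depending only on $N,k,\mu$. The $R$-jet of $S$ determines its class modulo $\q^r$. So the realizable jets lie in a semialgebraic subset of positive codimension, whose Zariski closure is proper.
\end{proof}

\subsection{The Legendrian count}

\begin{proof}[Proof of Theorem \ref{thm:no}(2)]
Here $k\ge11$ and $N+1\le(k+1)(k+2)/2$. Put $R=N(k+3)$ and $D=\binom{N+R}{N}$. The reduced $R$-jets form a vector space of dimension at least $D-2N-1$. Outside a proper algebraic subset they satisfy $\ord\det S_{\kappa\kappa}=k$, as the example $S=\sum\kappa_i^3$ shows. We consider only these jets.

Suppose that $L_S=\hat\Phi(L_{S'})$, where $S'$ is a reduced solution of \eqref{eq:S} with $S'_{x\kappa}(0)=0$. On $L_{S'}$ the $k+1$ functions $\xi,z$ belong to $\m^2$. Give them weight $2$, and give the $x_j$ weight $1$. Let $\Phi_1$ consist of the terms of weight at most $R+2$ in the Taylor series of $\Phi$. Then Lemma \ref{lem:trunc} applies with $\mathfrak a=\m^{R+1}$ and $S_1'=j^{R+1}S'$.

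Let $M$ be the number of monomials of weight at most $R+2$. By Lemma \ref{lem:few} with $\delta=k$, the realizable $R$-jets lie in a semialgebraic set of dimension at most
\begin{equation}\label{eq:leg}
(N+1)M+2\binom{N+R}{N-1}+\binom{N+k+1}{N}.
\end{equation}

To an exponent $(\alpha,\beta)$ with $|\alpha|+2|\beta|\le R+2$ associate the $2^{k+1}$ exponents $(\alpha,2\beta+\epsilon)$, $\epsilon\in\{0,1\}^{k+1}$. All the exponents so obtained are distinct and have degree at most $R+k+3$. Hence $2^{k+1}M\le\binom{N+R+k+4}{N+1}$, and
\begin{align*}
\frac{(N+1)M}{D}&\le\frac{N+R+k+4}{2^{k+1}}\prod_{j=1}^{k+3}\frac{N+R+j}{R+j}\\
&\le\frac{e\,(N+1)(k+4)}{2^{k+1}}\le\frac{e\,(k+1)(k+2)(k+4)}{2^{k+2}}<0.78 .
\end{align*}
The last inequality holds for $k=11$, and its left side decreases for $k\geq 11$.

The second term of \eqref{eq:leg} equals $2ND/(R+1)<D/7$. For the third,
$$
2N+1\le\binom{N+k+1}{N}=D\prod_{j=1}^N\frac{k+1+j}{R+j}\le2^{-N}D .
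$$
As $0.78+1/7+2^{1-N}<1$, the number \eqref{eq:leg} is less than $D-2N-1$.
\end{proof}

\subsection{Generic germs and generic maps}

In the next statement, a property holds for a generic germ if it holds whenever some finite jet of $S$ lies outside a proper algebraic subset.

\begin{corollary}\label{cor:iff}
Let $f\in\m^3$ be a function of $k\le N$ variables with $\mu<\infty$, and consider the Lagrangian germs $L_S$ of dimension $N$ with $S$ reduced and $S(0,\cdot)=f$. If $\mu\le N+1$, a generic one is stable and realizable, in both the center-chord and the special class when $N$ is even. If $\mu>N+1$, none is stable, and a generic one is not realizable by any IAS.
\end{corollary}
\begin{proof}
Since $J_f\subset\m^2$, the classes of $1,\kappa_1,\dots,\kappa_k$ are independent in $\E/J_f$. The $N-k$ functions $S_{x_j}(0,\cdot)$ are arbitrary elements of $\m$. So versality is generic if $\mu\le N+1$, and impossible otherwise. Now apply Theorems \ref{thm:stable} and \ref{thm:no}(1).
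\end{proof}

\begin{corollary}\label{cor:open}
For $2\le N\le5$, every germ of a generic Lagrangian or Legendrian map is realizable. For every $N\ge6$ there is a nonempty open set of Lagrangian maps of dimension $N$, each of which has a germ that is not realizable. The same holds for Legendrian maps when $N\ge66$.
\end{corollary}
\begin{proof}
For $N\le5$ generic maps have only stable germs (\cite{AGV}, Chapter 21), and Theorem \ref{thm:stable} applies.

For the other assertions, let $V=\m^2/\m^{R+1}$ in the $k$ variables $\kappa$, with $R$ as in the proof of Theorem \ref{thm:no}. We choose a semialgebraic submanifold $W\subset\m^3/\m^{R+1}$ of codimension at most $N$ in $V$. In the Legendrian case, $k$ is as in Theorem \ref{thm:no}(2) and $W=\m^3/\m^{R+1}$. In the Lagrangian case $k=3$, and $W$ is a smooth piece of top dimension of the unimodal class
$$
\kappa_1\kappa_2\kappa_3+\kappa_1^3+\kappa_2^3+a\kappa_3^{N-3},\qquad a>0,
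$$
which has $\mu=N+2$ and codimension $N$ (\cite{AGV}, Chapter 15).

Let $X$ be the set of reduced $R$-jets with $S(0,\cdot)\in W$. It is the product of $W$ with a vector space. We claim that the realizable jets are nowhere dense in $X$. In the Legendrian case this is Theorem \ref{thm:no}(2). In the Lagrangian case they lie in the set of jets congruent to an element of $Y$ modulo $(x,f_\kappa)^r$. Replacing $f$ by its $R$-jet does not change this ideal, so that set is semialgebraic. It has positive codimension in each fiber of $X\to W$, and the claim follows. Fix a nonempty open set $U\subset X$ containing no realizable jet.

For a function $S$ and a point $y$, let $S^y$ be $S(y+\cdot)$ minus its affine part. The germ of $L_S$ at $y$ is affinely equivalent to the germ of $L_{S^y}$ at $0$. Consider the map
$$
y\mapsto j^RS^y(0,\cdot)\in V .
$$
The image of its differential at $0$ is spanned by the classes of the $f_{\kappa_i}$ and of the $S_{x_j}(0,\cdot)$, with affine parts removed. For a generic $f\in W$, the $k$ derivatives $f_{\kappa_i}$ are independent modulo $\m^3$, hence modulo $T_fW$. The other $N-k$ vectors are arbitrary. So there is a polynomial $S$, with $j^RS\in U$, for which this map is transversal to $W$ at $0$.

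Every function $\tilde S$ sufficiently close to $S$ then has a point $y$ near $0$ with $j^R\tilde S^y\in U$. The germ of $L_{\tilde S}$ at $y$ is not realizable. Since maps close to that of $L_S$ are generated near $0$ by functions close to $S$, the corollary is proved.
\end{proof}

\end{document}
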